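\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[The converse of the transversal Tverberg theorem]
{A short proof of the converse of the transversal Tverberg theorem
and of Roberts-type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{general position, algebraic independence, covering dimension,
Hausdorff dimension, finite-to-one maps}
\subjclass{Primary: 54F45; Secondary: 52A35, 28A78.}

\begin{abstract}
Bogatyi and Valov found numerical conditions under which planes spanned by
generic points of $\R^m$ have no common transversal $d$-plane. We derive
their theorem from one polynomial identity, with no division into cases.
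We then give short proofs of its two principal applications. Let $X$ be a
metrizable compactum, $\dim X\leq n$ and $m\geq n+1$. A typical map
$g\colon X\to\R^m$ has the following properties.

\smallskip\noindent
{\bf 1.} If $d\geq m-n$, every $d$-plane meets $g(X)$ in a set of
dimension at most $n+d-m$.

\smallskip\noindent
{\bf 2.} If $d\leq m-n-1$, the preimage of every $d$-plane is finite and
its cardinality satisfies the Bogatyi--Valov bounds.

\smallskip\noindent
Both are proved in their full parametric form, without selection theorems.
The first is obtained for the Hausdorff dimension as well.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are Hausdorff, maps are continuous, and a $d$-plane is
a $d$-dimensional affine subspace of $\R^m$. Let $\Pi^t\subset\Pi^T$ be
coordinate subspaces of dimensions $t$ and $T$. A $d$-plane is
\emph{parallel to $\Pi^t\subset\Pi^T$} if its direction space $V$
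satisfies $\Pi^t\subset V\subset\Pi^T$. For $t=0$ and $T=m$ this is no
restriction. Finitely many points of $\R^m$ are called \emph{generic} if
their coordinates are algebraically independent, that is, if no non-zero
polynomial over $\Q$ vanishes on the list of all these coordinates.

The purpose of this note is to simplify the proof of the following theorem
of Bogatyi and Valov \cite{bv} and the proofs of its main applications.
Statements 1.1--1.5 are numbered as in the arXiv version of \cite{bv}.

\begin{thm}
Let $0\leq t\leq d\leq T\leq m$, and let $A_{i,j}$, where $1\leq i\leq q$
and $1\leq j\leq n_i+1$, be generic points of $\R^m$. Suppose that a
$d$-plane $\Pi^d$ parallel to $\Pi^t\subset\Pi^T$ meets the affine hull of
$M_i=\{A_{i,1},\dots,A_{i,n_i+1}\}$ for every $i$. Then
\begin{align}
n_1+\dots+n_q&\geq (m-d)(q-1)-(T-d)(d-t),\label{one}\\
n_1+\dots+n_q&\geq (m-T)(q-1).\label{two}
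\end{align}
\end{thm}

In \cite{bv} the theorem is stated in contrapositive form, with
\eqref{one} for $q\geq d-t+1$ and \eqref{two} for $q\leq d-t+1$. We shall
not need to distinguish these ranges.

For integers $n\geq0$ and $0\leq t\leq d\leq T\leq m$ with $d\leq m-n-1$,
put
\[
Q=\begin{cases}
1+\dfrac{n+(T-d)(d-t)}{m-n-d}&\text{if } n\geq(m-n-T)(d-t),\\[3mm]
1+\dfrac{n}{m-n-T}&\text{otherwise.}
\end{cases}
\]
The first expression equals $d+1-t+\frac{n+(n+T-m)(d-t)}{m-n-d}$, which is
how it appears in \cite{bv}. When $n=(m-n-T)(d-t)$, the two expressions
agree if both are defined.

\begin{cor}
Let $K$ be a finite simplicial complex. Every semi-linear map $K\to\R^m$
can be approximated by a semi-linear map $g$ which sends the vertices to
generic points. For any such $g$ and any $n,t,d,T$ as above, a $d$-plane
parallel to $\Pi^t\subset\Pi^T$ meets the images of at most $Q$ pairwise
disjoint simplexes of dimension $\leq n$.
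\end{cor}

The use of generic points in dimension theory goes back to Roberts
\cite{r}. The case $t=0$, $T=m$ of Corollary 1.2 is the theorem of
Berkowitz and Roy \cite{br}, proved by Goodsell \cite{g}. As in \cite{bv},
where the principle is credited to \cite{br} and \cite{g}, we use the fact
that $N$ algebraically independent numbers cannot be described by fewer
than $N$ parameters. What changes is the choice of parameters.

The proof in \cite{bv} parametrizes the points at which $\Pi^d$ meets the
hulls. This requires a preliminary projection along $\Pi^t$ and separate
counts for small and large $q$. For large $q$ it also requires a spanning
subset of the intersection points and the affine relations among them. We
write down the \emph{equations} of $\Pi^d$ instead, as one does when
counting incidence conditions in a chart of a Grassmannian. The
intersection points are then not needed as parameters, a single identity
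gives \eqref{one}, and \eqref{two} is the case $d=T$ of \eqref{one}.

We turn to the applications. Below, $C^*(X,\R^m)$ is the space of bounded
maps with the source limitation topology, $\dim f\leq n$ means that all
fibers of $f$ have dimension $\leq n$, and $\dim_H$ is the Hausdorff
dimension.

\begin{thm}
Let $f\colon X\to Y$ be a perfect map of paracompact spaces, where
$\dim f\leq n$ and $\dim Y\leq0$, and let $m\geq n+1$. For all $g$ in a
dense $G_\delta$-subset of $C^*(X,\R^m)$, all $y\in Y$ and all $d$-planes
$\Pi^d$ with $m-n\leq d\leq m$, the set $S=g(f^{-1}(y))\cap\Pi^d$ has
$\dim S\leq n+d-m$. Moreover, $\dim_H S\leq n+d-m$.
\end{thm}

\begin{cor}
Let $X$ be normal, $\dim X\leq n$ and $m\geq n+1$. In the topology of
uniform convergence, $C^*(X,\R^m)$ has a dense $G_\delta$-subset all of
whose members satisfy $\dim\bigl(\overline{g(X)}\cap\Pi^d\bigr)\leq n+d-m$
for every $d$-plane $\Pi^d$ with $m-n\leq d\leq m$.
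\end{cor}

To deduce the corollary, apply Theorem 1.3 to the constant map on
$\beta X$. Indeed, $\dim\beta X=\dim X$, the extension $g\mapsto\beta g$
is an isometry onto $C(\beta X,\R^m)$, and
$\beta g(\beta X)=\overline{g(X)}$.

\begin{thm}
Let $f\colon X\to Y$ be a perfect map of metrizable spaces, where
$\dim f\leq n$ and $\dim Y\leq0$. All $g$ in a dense $G_\delta$-subset of
$C^*(X,\R^m)$ have the following property. If $0\leq t\leq d\leq T\leq m$,
$d\leq m-n-1$, and $\Pi^d$ is parallel to some coordinate subspaces
$\Pi^t\subset\Pi^T$, then $f^{-1}(y)\cap g^{-1}(\Pi^d)$ has at most $Q$
points for every $y\in Y$.
\end{thm}

Corollary 1.4 is Theorem 1 of the abstract of \cite{bv}, and Theorem 1.5
with $Y$ a point is Theorem 2 of that abstract. The Hilbert space analogue
\cite[Theorem 1.7]{bv} is not treated here.

The original proof of Theorem 1.3 uses selection theorems, a
factorization through a metrizable compactum, an analysis of arcs in
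sections by $(m-n)$-planes, and Hurewicz's theorem on zero-dimensional
maps. We use one covering estimate, valid for all $d$, and one
semicontinuity lemma, which serves for Theorem 1.5 too. The Baire category
scheme and the idea of counting disjoint low-dimensional faces that meet a
plane come from \cite{r} and \cite{bv}. Bogataya, Bogatyi and Valov
\cite{bbv} used dimension counts in Grassmannians, related semicontinuity
statements, and a reduction to discrete unions of complexes over a
zero-dimensional base. The estimation of Hausdorff measure through
polyhedral approximations is Szpilrajn's idea, see
\cite[Chapter VII]{hw}. For the Hausdorff dimension of whole images of
typical maps see \cite{bffh}. I am not aware of an earlier statement of
the bound on $\dim_H S$ for all planes simultaneously.

Section 2 contains the complete proofs of Theorem 1.1 and Corollary 1.2.
Theorems 1.3 and 1.5 are proved in Sections 3 and 4, and Section 5 consists
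of two remarks.

We close the introduction with the background needed for the
applications. A set is open in the source limitation topology if, together
with each of its members $g$, it contains
$\overline B(g,\alpha)=\{h:|h-g|\leq\alpha\}$ for some continuous
$\alpha\colon X\to(0,1]$. For compact $X$ this is the uniform topology.
The space $C^*(X,\R^m)$ is a Baire space by the usual argument: the sets
$\{h:|h-g|<\alpha\}$ are open, and nested sets
$\overline B(g_k,\alpha_k)$ with $\alpha_k\leq2^{-k}$ all contain the
uniform limit of the $g_k$. We also use two classical facts.
\begin{itemize}
\item[(D)] Every open cover of a paracompact space $Y$ with $\dim Y\leq0$
has a refinement consisting of disjoint open sets (Dowker, see
\cite[Section 7.2]{e}).
\item[(S)] $\dim S\leq\dim_H S$ for every $S\subset\R^m$ (Szpilrajn, see
\cite[Chapter VII]{hw}).
\end{itemize}

\section{Proof of Theorem 1.1 and Corollary 1.2}

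The only algebra required is the following standard fact. We include its
classical proof.

\begin{pro}
If $x_1,\dots,x_N$ are algebraically independent and each of them is a
polynomial over $\Q$ in real numbers $u_1,\dots,u_k$, then $N\leq k$.
\end{pro}

\begin{proof}
Let $e\geq1$ bound the degrees of the polynomials. The $D^N$ monomials in
the $x_i$ with all exponents $<D$ are linearly independent over $\Q$. They
lie in the $\Q$-span of the $(NeD)^k$ monomials in the $u_j$ with all
exponents $<NeD$. So $D^N\leq(NeD)^k$ for every $D$.
\end{proof}

\begin{proof}[Proof of Theorem $1.1$]
Write points of $\R^m$ as $z=(z',z'')\in\R^d\times\R^{m-d}$. After a
permutation of the coordinates, $\Pi^t$ and $\Pi^T$ are spanned by the
first $t$ and $T$ basis vectors, and $\Pi^d$ is given by
\[
w(z):=z''-Bz'-c=0
\]
for some matrix $B$ and some $c\in\R^{m-d}$. (On the direction space $V$
the functions $z_1,\dots,z_t$ are independent and $z_{T+1},\dots,z_m$
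vanish, so $d-t$ of $z_{t+1},\dots,z_T$ complete $z_1,\dots,z_t$ to a
coordinate system on $V$.) Since $\Pi^t\subset V\subset\Pi^T$, the first
$t$ columns and the last $m-T$ rows of $B$ are zero. This leaves
$(T-d)(d-t)$ entries.

The affine map $w$ vanishes at an affine combination of the points of
$M_i$, so the vectors $w(A_{i,j})$ are linearly dependent. Renumber $M_i$
so that $w(A_{i,1})$ is a linear combination of the other $n_i$ vectors.
Then
\[
A_{i,1}''=BA_{i,1}'+c+\sum_{j=2}^{n_i+1}\mu_{i,j}\,w(A_{i,j}),
\qquad i=1,\dots,q.
\]
Let $N$ be the total number of coordinates of the points $A_{i,j}$. The
identity expresses $q(m-d)$ of them as integer polynomials in the other
$N-q(m-d)$, the entries of $B$ and $c$, and the numbers $\mu_{i,j}$. By
Proposition 2.1,
\[
N\leq N-q(m-d)+(T-d)(d-t)+(m-d)+n_1+\dots+n_q.
\]
This is \eqref{one}. Applying \eqref{one} to the $T$-plane $\Pi^d+\Pi^T$,
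which also meets all the hulls, we get \eqref{two}.
\end{proof}

\begin{proof}[Proof of Corollary $1.2$]
Only countably many reals are algebraic over a finitely generated subfield
of $\R$. Choosing coordinates one at a time, we can therefore find generic
points in any finitely many prescribed non-empty open sets. This gives the
approximation.

If the plane meets the images of $q$ disjoint simplexes of dimension
$\leq n$, then $n_1+\dots+n_q\leq nq$, and \eqref{one} and \eqref{two}
yield
\[
(q-1)(m-n-d)\leq n+(T-d)(d-t),\qquad (q-1)(m-n-T)\leq n.
\]
Here $m-n-d>0$, and $m-n-T>0$ in the second case of the definition of $Q$.
Hence $q\leq Q$.
\end{proof}

\section{Proof of Theorem 1.3}

The first two statements of this section, and the approximation following
them, will be used in Section 4 as well.

Fix $d$ and $\Pi^t\subset\Pi^T$, and let $\mathcal P$ be the set of
$d$-planes parallel to $\Pi^t\subset\Pi^T$. It is a closed subspace of the
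affine Grassmannian. Thus the planes of $\mathcal P$ which meet a given
closed ball form a compact set, and the relation $z\in\Pi$ is closed in
$\R^m\times\mathcal P$.

Fix also a non-empty family $\mathcal O$ of open subsets of
$X\times\R^m$. We call a map $g$ \emph{thin on $A\subset X$} if, for every
$\Pi\in\mathcal P$, some member of $\mathcal O$ contains the set
$\{(x,g(x)):x\in A,\ g(x)\in\Pi\}$.

\begin{lem}
Let $g\in C^*(X,\R^m)$ be thin on a compact set $A$. There are an open set
$U\supset A$ and $\delta>0$ such that, whenever $A'\subset U$ and
$|h-g|\leq\delta$ on $A'$, the map $h$ is thin on $A'$.
\end{lem}

\begin{proof}
Let $\mathcal P_0$ be the compact set of planes in $\mathcal P$ which meet
the ball $|z|\leq1+\sup|g|$. For $\Pi\in\mathcal P_0$ choose
$O_\Pi\in\mathcal O$ as in the definition of thinness. The triples
$(x,u,\Pi')\in X\times\R^m\times\mathcal P$ such that
\[
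g(x)+u\notin\Pi'\quad\text{or}\quad (x,g(x)+u)\in O_\Pi
\]
form an open set containing $A\times\{0\}\times\{\Pi\}$. As $A$ is
compact, this set contains a product
$U_\Pi\times\{|u|\leq\delta_\Pi\}\times N_\Pi$, where $U_\Pi\supset A$ and
$N_\Pi\ni\Pi$ are open and $0<\delta_\Pi\leq1$. Cover $\mathcal P_0$ by
finitely many $N_\Pi$. Let $U$ be the intersection of the corresponding
$U_\Pi$, and $\delta$ the least of the corresponding $\delta_\Pi$. For $h$
as in the statement, $O_\Pi$ serves for all planes in $N_\Pi$, while the
planes outside $\mathcal P_0$ miss $h(A')$.
\end{proof}

\begin{pro}
Let $f\colon X\to Y$ be a perfect map of paracompact spaces with
$\dim Y\leq0$. Suppose that, for each fiber $A$, the maps thin on $A$ are
dense in $C(A,\R^m)$. Then the maps thin on every fiber form an open dense
subset of $C^*(X,\R^m)$.
\end{pro}

\begin{proof}
Since $f$ is closed, every neighborhood of $f^{-1}(y)$ contains
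$f^{-1}(V_y)$ for some open $V_y\ni y$. Given such sets $V_y$, fact (D)
provides a partition of $Y$ into open sets $W\subset V_{y(W)}$. Maps
defined separately on the sets $f^{-1}(W)$ combine into a map on $X$.

Let $g$ be thin on every fiber. Take $U_y$ and $\delta_y\leq1$ from Lemma
3.1 for $A=f^{-1}(y)$, and choose $V_y$ with $f^{-1}(V_y)\subset U_y$. Put
$\alpha=\delta_{y(W)}$ on $f^{-1}(W)$. Then all members of
$\overline B(g,\alpha)$ are thin on every fiber. This proves openness.

Now let $g\in C^*(X,\R^m)$ and $\alpha\colon X\to(0,1]$ be arbitrary. By
the hypothesis and Tietze's theorem, for each $y$ there is
$h_y\in C^*(X,\R^m)$ which is thin on $f^{-1}(y)$ and satisfies
$|h_y-g|<\alpha$ there. By Lemma 3.1 and continuity, both properties hold
on some $f^{-1}(V_y)$. The map equal to $h_{y(W)}$ on $f^{-1}(W)$ belongs
to $\overline B(g,\alpha)$ and is thin on every fiber.
\end{proof}

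\noindent\emph{The nerve approximation.}
Let $A$ be compact with $\dim A\leq n$, and let $g_0\in C(A,\R^m)$ and
$\eta>0$. Take a finite cover of $A$ by non-empty open sets $U_v$ with
$\diam g_0(U_v)<\eta$, such that no point lies in more than $n+1$ of them.
If $A$ is metric, require also $\diam U_v<\eta$. Choose generic points
$a_v$ with $|a_v-g_0(x)|<\eta$ for all $x\in U_v$, and a partition of
unity $\{\varphi_v\}$ subordinate to the cover. Put
\begin{equation}\label{nerve}
g=\sum_v\varphi_v\,a_v .
\end{equation}
Then $|g-g_0|<\eta$. For a simplex $\sigma$ of the nerve of the cover, let
$[\sigma]$ be the convex hull of $\{a_v:v\in\sigma\}$. We have
$\diam[\sigma]<2\eta$, and $g(x)\in[\sigma(x)]$ for the simplex
$\sigma(x)=\{v:x\in U_v\}$.

\begin{lem}
Let $m-n\leq d\leq m$, $s=n+d-m$ and $r=(d+1)(m-d)$. If $g$ is given by
\eqref{nerve} and $\Pi$ is any $d$-plane, then $g(A)\cap\Pi$ is covered by
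at most $r$ open balls of radius $4\eta$ and finitely many polytopes of
dimension $\leq s$.
\end{lem}

\begin{proof}
Call a simplex $\tau$ \emph{special} if it has at most $m-d$ vertices and
the affine hull of $[\tau]$ meets $\Pi$. Let $\tau_1,\dots,\tau_q$ be a
maximal disjoint family of special simplexes. If $q\geq1$, inequality
\eqref{one} with $t=0$ and $T=m$ gives
$q(m-d-1)\geq(m-d)(q-1)-(m-d)d$, that is, $q\leq r$. Center a ball of
radius $4\eta$ at one point of each $[\tau_i]$.

The polytopes $[\sigma]\cap\Pi$ cover $g(A)\cap\Pi$. Suppose that one of
them has dimension $>s$. Then the affine space
\[
\Bigl\{(\lambda_v)_{v\in\sigma}:\ \sum\lambda_v=1,\
\sum\lambda_va_v\in\Pi\Bigr\}
\]
has dimension $\geq s+1$, so some $s+1$ of the coordinates $\lambda_v$ can
be prescribed arbitrarily on it. Make them zero. At most
$(n+1)-(s+1)=m-d$ coordinates remain, and hence $\sigma$ has a special
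face. By maximality, $\sigma$ shares a vertex with some $\tau_i$, so
$[\sigma]$ lies in one of our balls.
\end{proof}

\begin{proof}[Proof of Theorem $1.3$]
Fix $d$ and rational numbers $p>s=n+d-m$ and $\varepsilon>0$. Let
$\mathcal P$ consist of all $d$-planes, and $\mathcal O$ of the sets
$X\times(D_1\cup\dots\cup D_l)$, where the $D_i$ are open balls with
$\sum(\diam D_i)^p<\varepsilon$.

A polytope of dimension $\leq s$ is covered by $O(\rho^{-s})$ balls of
radius $\rho$, and $\rho^{p-s}\to0$ as $\rho\to0$. So, by Lemma 3.3, the
map \eqref{nerve} is thin on the fiber $A$ as soon as
$r(8\eta)^p<\varepsilon$. Since $r$ does not depend on $\eta$, Proposition
3.2 applies.

Intersect the resulting open dense sets over all $d$, $p$ and
$\varepsilon$. For $g$ in this dense $G_\delta$-set, every section
$g(f^{-1}(y))\cap\Pi^d$ has $p$-dimensional Hausdorff measure zero for all
rational $p>n+d-m$. This bounds its Hausdorff dimension, and (S) bounds
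its covering dimension.
\end{proof}

\section{Proof of Theorem 1.5}

Fix a metric on $X$, integers $t,d,T$ as in the theorem, subspaces
$\Pi^t\subset\Pi^T$ and a rational $\varepsilon>0$. Let $\mathcal O$
consist of the sets $G\times\R^m$, where $G$ is a union of at most $Q$
open $\varepsilon$-balls of $X$.

Let $A$ be a fiber, let $g$ be given by \eqref{nerve} with
$\eta\leq\varepsilon$, and let $\Pi\in\mathcal P$. Two points $x,x'\in A$
at distance $\geq\varepsilon$ lie in no common $U_v$, so $\sigma(x)$ and
$\sigma(x')$ are disjoint. By Corollary 1.2, a subset of
$A\cap g^{-1}(\Pi)$ with all mutual distances $\geq\varepsilon$ has at
most $Q$ points. The $\varepsilon$-balls about the points of a maximal
such subset cover $A\cap g^{-1}(\Pi)$. Thus $g$ is thin on $A$, and
Proposition 3.2 applies.

Intersect the resulting open dense sets over the countably many choices of
$t,d,T,\Pi^t,\Pi^T$ and $\varepsilon$. For $g$ in the intersection, each
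set $f^{-1}(y)\cap g^{-1}(\Pi^d)$ is covered by at most $Q$ balls of
arbitrarily small radius. So it has at most $Q$ points. \qed

\section{Appendix}

The proof of \eqref{one} used only the linear dependence of the vectors
$w(A_{i,j})$ for each $i$. They are also dependent when the affine hull of
$M_i$ and $\Pi^d$ have a non-zero direction in common. Hence Theorem 1.1
remains true when intersections at infinity are allowed.

For $t=0$, $T=m$ and $Y$ a point, the bound in Theorem 1.5 cannot be
lowered. This was shown by Bogataya, Bogatyi and Kudryavtseva \cite{bbk}.

\end{document}
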